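\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\Xu}{\overline{X}_u}
\newcommand{\Yu}{\overline{Y}_u}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{Factors generated by KMS states on $C_c^{*}(P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a countable cancellative abelian monoid $P$, let $C_c^{*}(P)$ be the $C^{*}$-algebra that is universal for isometric representations of $P$ with commuting range projections. A non-zero homomorphism $c:P\to[0,\infty)$ defines a flow on it. For every $P$, every $c$ and every $\beta>0$ other than a critical value $\beta_c\in[0,\infty]$, we list the factors generated by the extremal $\beta$-KMS states. Below $\beta_c$, none is of type III. Above $\beta_c$, every injective factor of type $\mathrm{II}_\infty$ or III that is compatible with the periods of the flow is generated by a continuum of states. For finitely generated $P$, we show that $\beta_c$ is $0$ or $\infty$, and we decide which. We also construct a monoid with $\beta_c=1$ for which exactly one type III factor, of type $\mathrm{III}_1$, appears at the critical value.
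\end{abstract}

\maketitle

\noindent{\bf AMS Classification No. :} Primary 46L30; Secondary 46L36, 37A40, 20M14.

\section{Introduction}

The factor type of an extremal KMS state is a basic invariant in the study of semigroup $C^{*}$-algebras, and it can change with the temperature. A well known instance is the Toeplitz algebra of $\bbn\rtimes\bbn^{\times}$, whose states are of type $\mathrm{III}_1$ on a critical interval and of type I beyond it (\cite{LN}). This paper concerns a class of algebras, attached to abelian semigroups, for which many more factors appear.

Throughout, $G$ is a countable abelian group, and $P\subset G$ is a subsemigroup with $0\in P$ and $P-P=G$. The algebra $C_c^{*}(P)$ is universal for families of isometries $\{v_a:a\in P\}$ such that $v_av_b=v_{a+b}$ and the projections $v_av_a^{*}$ commute with one another. It was studied by Salas (\cite{Salas}) and Murphy (\cite{Murphy}) for free abelian semigroups, and by Sundar (\cite{Ore}) in general. A non-zero homomorphism $c:G\to\bbr$ gives the flow
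\[
\sigma_t(v_a)=e^{itc(a)}v_a .
\]
A $\beta$-KMS state $\omega$ satisfies $\omega(v_av_a^{*})=e^{-\beta c(a)}$, which forces $\beta c\geq0$ on $P$. The traces are described in \cite{SAS}. We therefore assume that $\beta>0$ and $c(P)\subset[0,\infty)$. A factor is said to \emph{occur at $\beta$} if it is isomorphic to $\pi_\omega(C_c^{*}(P))''$ for an extremal $\beta$-KMS state $\omega$.

The earlier work on these factors concerns $P=\bbn^2$ and $c(m,n)=m+n\theta$. Arjunan, Sruthymurali and Sundar (\cite{SAS}) proved that for all $\theta,\beta>0$ there is a continuum of extremal states of type II and a continuum of type III, whereas only type I occurs if $\theta=0$. They asked which Krieger types are possible. Sundar (\cite{Shift}) then constructed conformal measures of type $\mathrm{II}_\infty$ for the associated Bernoulli shift. He also showed that, for $\theta=p/q$ in lowest terms and $0<\lambda<1$, type $\mathrm{III}_\lambda$ occurs exactly when $\lambda=e^{-n\beta/q}$ for some $n\geq1$. These papers leave open type $\mathrm{III}_0$, and type $\mathrm{III}_\lambda$ with $\lambda<1$ for irrational $\theta$.

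We treat an arbitrary $P$, and we determine the factors up to isomorphism. Call a factor $N$ \emph{admissible} (at $\beta$) if it is injective, properly infinite, has separable predual and, in case $c(G)=d\bbz$ for some $d>0$, satisfies $\frac{2\pi}{\beta d}\in T(N)$. Here $T$ is Connes' invariant. The last condition is absent when $c(G)$ is dense. Put
\[
P_r:=\{a\in P:c(a)\leq r\},\qquad G_0:=P_0-P_0 .
\]
We say that $c$ is \emph{decomposable} if it is the sum of two linearly independent homomorphisms $G\to\bbr$ that are non-negative on $P$. Our results are the following.

\begin{enumerate}
\item[(1)] Every factor that occurs is admissible. Type $\mathrm{I}_\infty$ occurs if and only if $\sum_{r\in c(P)}e^{-\beta r}<\infty$. Type $\mathrm{II}_\infty$ occurs if and only if $G/G_0$ is not virtually cyclic.
\item[(2)] There is a number $\beta_c\in[0,\infty]$, a growth exponent of $P$ given by Eq.~\eqref{betac}, with the following properties. If $\beta<\beta_c$, no type III factor occurs. If $\beta>\beta_c$, every admissible factor that is not of type I is generated by a continuum of extremal $\beta$-KMS states (Theorem \ref{main}).
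\item[(3)] If $c$ is decomposable, then $\beta_c=0$. If $c$ is indecomposable, and $P$ is finitely generated or is the set of lattice points of a closed convex cone, then $\beta_c=\infty$ (Theorem \ref{fg}).
\item[(4)] There is a pair $(P,c)$ with $\beta_c=1$ for which the list is as follows. For $\beta<1$, only the injective $\mathrm{II}_\infty$ factor occurs. At $\beta=1$, exactly the injective factors of type $\mathrm{II}_\infty$ and $\mathrm{III}_1$ occur. For $\beta>1$, exactly the injective factors of type $\mathrm{II}_\infty$ or III with separable predual occur (Theorem \ref{transition}).
\end{enumerate}

The case $P=\bbn^2$ of (2) and (3) contains the theorem of \cite{SAS} quoted above and settles the types left open in \cite{SAS} and \cite{Shift}. In view of (2) and (3), one might expect that the occurrence of one type III factor always forces the occurrence of all admissible ones, and that it does not depend on $\beta$. Statement (4) disproves both. What we do not determine in general is the list of type III factors at $\beta=\beta_c$.

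The proofs use no parametrisation of the spectrum of the diagonal. We show that a type III state yields a $G$-space with a weak wandering property. Such a space can be modified so that its factor is tensored with any admissible factor, and the result can be coded by a single $P$-invariant set. The example in (4) comes from expanding subsets of finite abelian groups and Pl\"unnecke's inequality.

\section{KMS states and their factors}

We recall the model of \cite{Ore} in the form given in Sections 2 and 3 of \cite{SAS}. Let
\[
\Yu:=\{A\subset G:A\neq\emptyset,\ A-P\subset A\},\qquad \Xu:=\{A\in\Yu:0\in A\},
\]
with the topology of $\{0,1\}^G$ and the translation action of $G$. The sets $\Xu+s=\{A:s\in A\}$ are compact and open. With $p:=1_{\Xu}$, the map $v_a\mapsto u_ap$ identifies $C_c^{*}(P)$ with $p(C_0(\Yu)\rtimes G)p$. Put $w_s:=pu_sp$. The elements $fw_s$, with $f\in C(\Xu)$ and $s\in G$, span a dense subalgebra.

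\begin{dfn}
Let $\beta\geq0$. A $\beta$-space is a non-zero $\sigma$-finite standard measure space $(Y,m)$ with a Borel action of $G$ such that $m(E+s)=e^{-\beta c(s)}m(E)$ for all Borel sets $E$ and all $s\in G$. We write $\cli(Y)$ for the family of Borel sets $X$ with $X+P\subset X$ and $m(X)<\infty$.

For $\beta>0$, a $\beta$-model is an ergodic $\beta$-space in which, after a null set is removed, countably many members of $\cli(Y)$ cover the space and separate its points.
\end{dfn}

Except in the term ``$0$-space'', $\beta$ is positive. A \emph{conformal measure} is a measure $m$ that makes $\Yu$ a $\beta$-space and has $m(\Xu)=1$. If it is ergodic, then $(\Yu,m)$ is a $\beta$-model. By Section 3 of \cite{SAS}, a $\beta$-KMS state $\omega$ is given on $C(\Xu)$ by a unique conformal measure $m_\omega$, and $m_\omega$ is ergodic if $\omega$ is extremal.

For an ergodic $\beta$-space $Y$, let $M(Y)$ be the von Neumann algebra of the orbit equivalence relation (\cite{FM}). It is an injective factor. It is of type I if and only if $m$ is atomic, and it is semifinite if and only if $m$ is equivalent to a $\sigma$-finite invariant measure.

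\begin{rmrk}\label{basic}\rm
Let $Y$ be a $\beta$-space, let $X\in\cli(Y)$ have positive measure, and let $a\in P$ satisfy $c(a)>0$.
\begin{enumerate}
\item[(1)] Suppose $Y$ is ergodic. The projection $1_X$ is equivalent to its proper subprojection $1_{X+a}$. So $M(Y)$ is properly infinite and $1_XM(Y)1_X\cong M(Y)$. If $c(G)=d\bbz$, the modular group of the weight given by $m$ is trivial at time $2\pi/(\beta d)$. Thus $M(Y)$ is admissible.
\item[(2)] If $m(E)<\infty$, then $\sum_{n\geq0}m(E+na)<\infty$. Hence the action of $\bbz a$ is totally dissipative, and it has a fundamental domain modulo null sets.
\item[(3)] Following \cite{SAS}, put $Q_X(y):=\{s\in G:y-s\in X\}$. This is an equivariant Borel map $X+G\to\Yu$ with $Q_X^{-1}(\Xu)=X$. So $m_X:=m(X)^{-1}(Q_X)_{*}m$ is a conformal measure. If $Y$ is ergodic and the translates of $X$ separate the points of a conull set, we call $X$ a \emph{generator}. In that case $Q_X$ is an isomorphism modulo null sets, and $M(\Yu,m_X)\cong M(Y)$.
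\end{enumerate}
\end{rmrk}

The next proposition is proved in \cite{SAS} for free actions and for atomic measures. The description of the states in its proof is a special case of Neshveyev's theorem (\cite{Nesh}).

\begin{ppsn}\label{dictionary}
Every ergodic conformal measure is $m_\omega$ for some extremal $\beta$-KMS state $\omega$. For every extremal $\beta$-KMS state $\omega$, we have $\pi_\omega(C_c^{*}(P))''\cong M(\Yu,m_\omega)$.
\end{ppsn}
\textit{Proof.} Let $m$ be an ergodic conformal measure. As $G$ is abelian, the fixed point set of each $s\in G$ is invariant, and hence null or conull. Let $K\subset\ker c$ be the group of those $s$ for which it is conull. Let $U_s$ be the canonical unitaries of $M:=M(\Yu,m)$, and let $\varphi$ be the faithful normal state of $pMp$ obtained by composing $m$ with the expectation onto the diagonal. The homomorphism $\rho:C_c^{*}(P)\to pMp$ given by $\rho(fw_s)=fU_sp$ has weakly dense range, and $\omega_0:=\varphi\circ\rho$ satisfies
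\[
\omega_0(fw_s)=1_K(s)\int f\,dm .
\]
Conformality gives $\omega_0(fw_s\,gw_t)=e^{-\beta c(s)}\omega_0(gw_t\,fw_s)$, so $\omega_0$ is a $\beta$-KMS state. It generates the factor $pMp\cong M$, and is therefore extremal.

Let $\omega$ be any extremal $\beta$-KMS state with $m_\omega=m$, and write $\pi=\pi_\omega$. For $k\in K$, we have $\omega(w_kw_k^{*})=\omega(w_k^{*}w_k)=1$. Since the GNS vector is separating, $\pi(w_k)$ is unitary. The identities $w_sw_t=w_{s+t}w_t^{*}w_t=w_sw_s^{*}w_{s+t}$ now give
\[
\pi(w_s)\pi(w_k)=\pi(w_{s+k})=\pi(w_k)\pi(w_s)\qquad(s\in G).
\]
Hence $\pi(w_k)=\chi(k)1$ for a character $\chi$ of $K$, which we extend to $G$.

Let $s\notin K$. Up to a null set, $\Xu$ is a countable disjoint union of clopen sets $B$ with $B\cap(B+s)=\emptyset$. For these, the KMS condition gives $\omega(1_Bfw_s)=\omega(1_Bfw_s1_B)=0$. By the Cauchy--Schwarz inequality, $\omega(fw_s)=0$. Thus $\omega$ is the composition of $\omega_0$ with the automorphism $v_a\mapsto\chi(a)v_a$, and the two states generate isomorphic factors. \hfill$\Box$

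\begin{ppsn}\label{semifinite}
\begin{enumerate}
\item[(1)] Type $\mathrm{I}_\infty$ occurs at $\beta$ if and only if $\sum_{r\in c(P)}e^{-\beta r}<\infty$.
\item[(2)] If $G/G_0$ is virtually cyclic, only type $\mathrm{I}_\infty$ occurs. Otherwise, type $\mathrm{II}_\infty$ occurs at every $\beta>0$.
\end{enumerate}
\end{ppsn}
\textit{Proof.} (1) An atomic conformal measure has an atom $A\in\Xu$. For $a\in P$, the point $A+a\in\Xu$ has mass $e^{-\beta c(a)}m(\{A\})$. Points of different masses are different, so the series converges. Conversely, if it converges, take $Y:=c(G)$ with $m(\{r\}):=e^{-\beta r}$, and $X:=c(P)$. Then $m_X$ is ergodic and atomic.

(2) Let $m$ be an ergodic conformal measure. For $b\in P_0$ and $s\in G$, the sets $\Xu+s+b\subset\Xu+s$ have the same finite measure. So $G_0$ acts trivially almost everywhere. If $G/G_0$ is virtually cyclic and $a\in P$ has $c(a)>0$, then $G_0+\bbz a$ has finite index in $G$. Almost every orbit then meets a fundamental domain of $\bbz a$ in a finite non-empty set. By ergodicity, $m$ is carried by one orbit.

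Suppose $G/G_0$ is not virtually cyclic. If $c(G)$ is dense, let $G$ act through $c$ on $(\bbr,e^{-\beta t}dt)$. As in Section 4 of \cite{SAS}, $[0,\infty)$ is a generator. If $c(G)=d\bbz$, then $G/G_0\cong H\times\bbz$, where $H:=\ker c/G_0$ is infinite and $c(h,n)=dn$. Let $H$ act on $V:=\{0,1\}^H$ by the uniform Bernoulli shift. Let $Y:=V\times\bbz$ carry the product action, and give the level $V\times\{n\}$ the weight $e^{-\beta dn}$. The set
\[
X:=\big(V\times\{1,2,\dots\}\big)\cup\big(\{v:v_0=1\}\times\{0\}\big)
\]
belongs to $\cli(Y)$. Since $X+H=V\times\{0,1,\dots\}$ up to a null set, the translates of $X$ determine the level of almost every point, and then all its coordinates. So $X$ is a generator. In both cases, the space is ergodic and non-atomic and has an equivalent invariant measure. Remark \ref{basic} and Prop.~\ref{dictionary} finish the proof. \hfill$\Box$

\section{The critical inverse temperature}

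\begin{dfn}
Let $(Y,m)$ be a $\beta$-space, with $\beta\geq0$. A sequence $(s_n)$ in $G$ is dispersing if $(c(s_n))$ is bounded and $m(E\cap(E+s_n))\to0$ for every set $E$ of finite measure. If such a sequence exists, we call $Y$ dispersive. The critical inverse temperature is
\begin{equation}\label{betac}
\beta_c:=\inf_{(W,\nu),\,E}\ \limsup_{r\to\infty}\frac1r\log\nu(E+P_r),
\end{equation}
where $(W,\nu)$ runs over the dispersive $0$-spaces, $E\subset W$ runs over the Borel sets with $0<\nu(E)<\infty$, and $\inf\emptyset=\infty$.
\end{dfn}

If $(c(s_n))$ is bounded, translation by $s_n$ changes measures by a bounded factor. So it is enough to check that $m(E\cap(F+s_n))\to0$ for $E,F$ in a countable cover of $Y$ by sets of finite measure. Write $L$ for the closure of $c(G)$ in $\bbr$.

\begin{lmma}\label{choice}
Let $Y$ be dispersive, $m(E)<\infty$, $t\in L$ and $\epsilon>0$. Then there is $s\in G$ with $|c(s)-t|<\epsilon$ and $m(E\cap(E\pm s))<\epsilon$ for both signs.
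\end{lmma}
\textit{Proof.} Take a dispersing sequence $(s_n)$ along which $c$ converges, and choose $g\in G$ with $|c(g)+\lim c(s_n)-t|<\epsilon$. The sequences $(s_n+g)$ and $(-s_n-g)$ are again dispersing. Take $s=s_n+g$ with $n$ large. \hfill$\Box$

\medskip
The first assertion below adapts the theorem of Hajian and Ito on weakly wandering sets (\cite{HI}).

\begin{ppsn}\label{lower}
Let $Y$ be a $\beta$-model. If $M(Y)$ is of type III, then $Y$ is dispersive. If $Y$ is dispersive, then $\beta\geq\beta_c$.
\end{ppsn}
\textit{Proof.} Suppose that $Y$ is not dispersive. Fix $a\in P$ with $c(a)>0$. The set $\Sigma:=\{s:0\leq c(s)<c(a)\}$ is a transversal for $G/\bbz a$. There are a set $E$ of finite measure and $\epsilon>0$ with $m(E\cap(E+s))\geq\epsilon$ for all $s\in\Sigma$. Otherwise, an exhaustion of $Y$ would produce a dispersing sequence in $\Sigma$.

For a function $\xi$ on $Y$, put $\lambda_s\xi(y):=e^{\beta c(s)/2}\xi(y-s)$. Let $D$ be a fundamental domain for $\bbz a$. Consider the Hilbert space of the functions $\xi$ with $\lambda_a\xi=\xi$ and $\|\xi\|^2:=\int_D|\xi|^2dm<\infty$. The norm does not depend on $D$, so $\lambda$ is a unitary representation of $G/\bbz a$ on this space. The vector
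\[
\xi:=\Big(\sum_{n\in\bbz}(\lambda_{na}1_E)^2\Big)^{1/2}
\]
has $\|\xi\|^2=m(E)$. For $s\in\Sigma$, the Cauchy--Schwarz inequality gives
\[
\langle\lambda_s\xi,\xi\rangle\geq\int_D\sum_n(\lambda_{na}\lambda_s1_E)(\lambda_{na}1_E)\,dm=\int_Y(\lambda_s1_E)1_E\,dm\geq\epsilon .
\]
Hence the element $\eta$ of least norm in the closed convex hull of the orbit of $\xi$ is a non-zero invariant vector. The measure $|\eta|^2dm$ is invariant and $\sigma$-finite, and it is equivalent to $m$ by ergodicity. So $M(Y)$ is semifinite.

Now suppose that $Y$ is dispersive. Let $G$ act on $W:=Y\times\bbr$ by
\begin{equation}\label{skew}
(y,t)+s:=(y+s,t+c(s)).
\end{equation}
With $d\nu:=e^{\beta t}dm\,dt$, this is a dispersive $0$-space. Take $X\in\cli(Y)$ of positive measure and $E:=X\times[0,1]$. Then $E+P_r\subset X\times[0,r+1]$, so $\nu(E+P_r)=O(e^{\beta r})$. \hfill$\Box$

\begin{lmma}\label{component}
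Let $(Y,m)$ be a dispersive $\beta$-space. Suppose that countably many sets $X_i\in\cli(Y)$ cover $Y$ and separate all its points. Then some measure on $Y$ makes it a dispersive $\beta$-model.
\end{lmma}
\textit{Proof.} A quasi-invariant probability measure is an integral of ergodic ones with the same Radon--Nikodym cocycle (\cite{GS}). Apply this to a probability measure $f\,dm$ with $f>0$, and divide by $f$. We get $m=\int m_x\,d\kappa(x)$, where each $(Y,m_x)$ is an ergodic $\beta$-space. After passing to a subsequence, a dispersing sequence satisfies $\sum_nm(X_i\cap(X_j+s_n))<\infty$ for all $i,j$. For almost every $x$, the corresponding sums for $m_x$ and all the numbers $m_x(X_i)$ are finite. Any such $m_x$ will do. \hfill$\Box$

\begin{ppsn}\label{upper}
If $\beta>\beta_c$, there is a dispersive $\beta$-model $Y$ with $M(Y)$ semifinite.
\end{ppsn}
\textit{Proof.} Choose $(W,\nu)$ and $E$ for which the upper limit in Eq.~\eqref{betac} is less than $\beta$. With the action \eqref{skew} and the measure $e^{-\beta t}d\nu\,dt$, the space $W\times\bbr$ is a dispersive $\beta$-space. The set
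\[
X:=\big(E\times[0,\infty)\big)+P
\]
is $P$-invariant, and its measure $\int_0^\infty\nu(E+P_t)e^{-\beta t}dt$ is finite and positive. Push the measure on $X+G$ forward to $Y:=\Yu\times\bbr$ by the equivariant map $(w,t)\mapsto(Q_X(w,t),t)$. The sets $(\Xu+s)\times[q,\infty)$, with $s\in G$ and $q\in\bbq$, are $P$-invariant and have finite measure. They cover $Y$ and separate its points. Also, $Y$ is dispersive, since sets of finite measure pull back to sets of finite measure.

By Lemma \ref{component}, a measure $m$ makes $Y$ a dispersive $\beta$-model. The equivalent measure $e^{\beta t}dm(A,t)$ is invariant. \hfill$\Box$

\section{States of type II and type III}

We need two operations on dispersive models. The first turns a model into KMS states, and the second changes its factor.

\medskip
\textbf{Generators:} Krengel (\cite{Krengel}) and Kuntz (\cite{Kuntz}) showed that actions without finite invariant measures have generating partitions with two elements. The following is a version of their theorem in which the generating set has to be $P$-invariant.

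\begin{ppsn}\label{generator}
Let $Y$ be a dispersive $\beta$-model. Then a continuum of extremal $\beta$-KMS states generate a factor isomorphic to $M(Y)$.
\end{ppsn}
\textit{Proof.} Modulo null sets, $\cli:=\cli(Y)$ is a separable metric space under $m(X\triangle X')$. It is complete, because the lower limit of a sequence of $P$-invariant sets is $P$-invariant. Let $(X_i)$ be a countable family as in the definition of a model. For $\epsilon>0$, let $\mathcal U_{i,\epsilon}$ be the open set of those $X\in\cli$ for which some intersection of three translates of $X$ is at distance less than $\epsilon$ from $X_i$.

We claim that $\mathcal U_{i,\epsilon}$ is dense. Let $X\in\cli$ and $\delta>0$. Choose $a\in P$ so that $B:=X_i+a$ has measure less than $\delta$, and put $E:=X\cup B$. Let $\eta>0$. By Lemma \ref{choice}, there is $s$ with $|c(s)|<1$ and $m(E\cap(E-s))<\eta$. Put $F:=E\cup(E+s)\cup(E-s)$, and choose $t\in G$ with $|c(t)|<1$ and $m(F\cap(F-t))<\eta$. Define
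\[
X':=E\cup(B+s)\cup(B+t),\qquad J:=X'\cap(X'-s)\cap(X'-t).
\]
Then $X'\in\cli$, $m(X'\triangle X)\leq(1+2e^\beta)\delta$ and $B\subset J$. A point of $J\setminus B$ lies in each of the three sets
\[
F\cup(E+t),\qquad F\cup(E-s+t),\qquad F-t .
\]
So it lies in $F\cap(F-t)$ or in $(E\cap(E-s))+t$. Hence
\[
m\big((J-a)\triangle X_i\big)\leq e^{\beta c(a)}(1+e^\beta)\eta,
\]
which is less than $\epsilon$ for small $\eta$. This proves the claim. By Baire's theorem, $\mathcal G:=\bigcap_{i,k}\mathcal U_{i,1/k}$ is a dense $G_\delta$ set. Its members are generators.

For $X\in\cli$ of positive measure, define $\Phi_X\in[0,1]^G$ by
\[
\Phi_X(s):=\frac{m(X\cap(X+s))}{m(X)}=m_X\big(\Xu\cap(\Xu+s)\big).
\]
The map $X\mapsto\Phi_X$ is continuous, and its fibres have empty interior. To see the latter, take a dispersing sequence $(s_n)$ and $a\in P$, and put $X'_n:=X\cup(X+a+s_n)$. If $c(a)$ is large, all the sets $X_n'$ are close to $X$. Since $X'_n\cap(X'_n+s_n)\supset X+a+s_n$, the numbers $\Phi_{X'_n}(s_n)$ are bounded away from zero, whereas $\Phi_X(s_n)\to0$.

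By Baire's theorem again, the analytic set $\Phi(\mathcal G)$ is uncountable, and so it has the cardinality of the continuum. Thus there is a continuum of measures $m_X$ with $X$ a generator. Apply Remark \ref{basic}(3) and Prop.~\ref{dictionary}. \hfill$\Box$

\medskip
\textbf{Changing the factor:} The construction below is a variant of Mackey's range of a cocycle (\cite{Mackey}), with the $G$-space $Y$ in place of the group $G$.

\begin{ppsn}\label{tensor}
Let $Y$ be a dispersive $\beta$-model, and let $N$ be an admissible factor. Then there is a dispersive $\beta$-model $Y'$ with $M(Y')\cong M(Y)\vt N$.
\end{ppsn}
\textit{Proof.} If $N$ is of type I, take $Y'=Y$. Assume that it is not. After removing an invariant null set, we have sets $X_1,X_2,\dots\in\cli(Y)$ that cover $Y$ and separate its points.

\textbf{Step 1: A presentation of $N$.} Let $Z:=\prod_{n\geq1}\{0,1\}$. Let $R_n$ be the relation of agreeing in all coordinates after the $n$-th, and let $R:=\bigcup_nR_n$. By the classification of injective factors (\cite{Connes}, \cite{Krieger}, \cite{Haagerup}), $N$ is the algebra of an ergodic hyperfinite equivalence relation on a non-atomic space. Such a relation is isomorphic to the restriction of $R$ to a Borel set (Theorem 7.1 of \cite{DJK}). Extending the measure class to the saturation of this set amplifies the factor, and this does not change the properly infinite factor $N$. So $N$ is the algebra of $(R,\mu)$ for an ergodic quasi-invariant probability measure $\mu$ on $Z$.

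The group $\Gamma:=\bigoplus_{n\geq1}\bbz/2\bbz$ acts freely on $Z$ with orbit relation $R$. Choose a Borel cocycle $\ell:R\to\bbr$ such that
\[
\mu(\gamma B)=\int_Be^{\beta\ell(z,\gamma z)}d\mu(z)\qquad(\gamma\in\Gamma).
\]
We can assume that $\ell$ takes values in $L$. This needs an argument only if $L=d\bbz$. In that case, the modular automorphism at time $2\pi/(\beta d)$ is inner and fixes the maximal abelian subalgebra $L^\infty(Z)$ pointwise. So it is implemented by a unitary in $L^\infty(Z)$, which means that $e^{2\pi i\ell/d}$ is a coboundary. Thus $\ell(z,z')+h_0(z')-h_0(z)\in d\bbz$ almost everywhere, for a Borel map $h_0:Z\to[0,d)$. Replace $\mu$ by the normalisation of $e^{\beta h_0}\mu$, and set the cocycle equal to zero on an invariant null set.

\textbf{Step 2: A cocycle with values in $G$.} For $z\in Z$, let $z^{(n)}$ be obtained by setting the first $n$ coordinates equal to $0$. If $\zeta=\zeta^{(n)}$, let $\zeta^{*}$ be obtained by changing the $n$-th coordinate to $1$. We construct Borel maps $g_n:\{\zeta:\zeta=\zeta^{(n)}\}\to G$, and put
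\[
\psi_n(z):=\sum_{k=1}^nz_k\,g_k(z^{(k)}),\qquad \psi(z,z'):=\psi_n(z')-\psi_n(z)\quad\text{for }(z,z')\in R_n .
\]
The second formula is consistent as $n$ varies, and defines a cocycle $\psi:R\to G$. At the same time, we choose terms $s_n$ of a fixed dispersing sequence for $Y$, and put
\[
E_1:=X_1,\qquad E_{n+1}:=E_n\cup(E_n+s_n)\cup X_{n+1}.
\]
We require that
\begin{enumerate}
\item[(i)] $\epsilon_n(\zeta):=c(g_n(\zeta))-\ell(\zeta,\zeta^{*})$ satisfies $|\epsilon_n(\zeta)|<2^{-n}$,
\item[(ii)] $m\big(E_n\cap(E_n+\psi(z',z))\big)<4^{-n}$ for all $(z,z')\in R_n\setminus R_{n-1}$, and
\item[(iii)] $\displaystyle\int_Z\sum_{z':(z,z')\in R_n}m\big(E_n\cap(E_n+s_n+\psi(z',z))\big)\,d\mu(z)<2^{-n}$.
\end{enumerate}
Suppose $\psi_{n-1}$ and $E_n$ are known. Given $\zeta$, let $\Lambda$ be the finite set of the differences $\psi_{n-1}(z)-\psi_{n-1}(z')$, with $z,z'$ in the $R_n$-class of $\zeta$. For the pairs of this class that appear in (ii), we have $\psi(z',z)\in\pm g_n(\zeta)+\Lambda$. So Lemma \ref{choice}, applied to $E_n+\Lambda$, gives a value of $g_n(\zeta)$ for which (i) and (ii) hold. We take the first such value in an enumeration of $G$, which makes $g_n$ Borel. The integrand in (iii) is at most $2^nm(E_n)$ and tends pointwise to zero along the dispersing sequence. So $s_n$ exists, by dominated convergence.

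Put $h(z):=\sum_nz_n\epsilon_n(z^{(n)})$, so that $|h|\leq1$. The cocycle identity for $\ell$ gives $c(\psi_n(z))=\ell(z^{(n)},z)+\sum_{k\leq n}z_k\epsilon_k(z^{(k)})$. Hence
\[
c(\psi(z,z'))=\ell(z,z')+h(z')-h(z).
\]
It follows that, with $\mu':=e^{\beta h}\mu$, the action
\[
\gamma(y,z):=(y+\psi(z,\gamma z),\gamma z)
\]
of $\Gamma$ on $Y\times Z$ preserves $\widetilde m:=m\times\mu'$. It commutes with the action of $G$ on the first coordinate.

\textbf{Step 3: The quotient.} Write $\widetilde E:=E\times Z$. Since $\gamma=\gamma^{-1}$,
\[
\widetilde m(\widetilde E\cap\gamma\widetilde F)=\int_Zm\big(E\cap(F+\psi(\gamma z,z))\big)\,d\mu'(z).
\]
For each $z$, there are $2^{k-1}$ points $z'$ with $(z,z')\in R_k\setminus R_{k-1}$. Also, $E_n\cup(E_n+s_n)\subset E_k$ for $k>n$. So (ii) and (iii) give
\begin{align}
\sum_{\gamma}\widetilde m(\widetilde E_n\cap\gamma\widetilde E_n)&\leq e^\beta\big(2^nm(E_n)+2^{-n}\big)<\infty,\label{finite}\\
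\sum_{\gamma}\widetilde m\big(\widetilde E_n\cap\gamma(\widetilde E_n+s_n)\big)&\leq e^\beta2^{1-n}.\label{small}
\end{align}
By Eq.~\eqref{finite}, after removing a $G\times\Gamma$-invariant null set, every $\Gamma$-orbit meets every $\widetilde E_n$ in a finite set. Hence there is a Borel transversal $\Delta$: from the first $\widetilde E_n$ that an orbit meets, select the least point of the orbit for a fixed Borel linear order.

Let $Y'$ be the space of $\Gamma$-orbits and $q$ the quotient map. Transport $\widetilde m|_\Delta$ to a measure $m'$ on $Y'$. As $\Gamma$ preserves $\widetilde m$, the measure $m'$ does not depend on the transversal, and $m'(q(B))\leq\widetilde m(B)$ for Borel sets $B$. Each $\Delta+s$ is also a transversal, so $Y'$ is a $\beta$-space. The sets $q(\widetilde E_n)$ have finite measure and increase to $Y'$, and Eq.~\eqref{small} gives
\[
m'\big(q(\widetilde E_n)\cap(q(\widetilde E_n)+s_n)\big)\leq e^\beta2^{1-n}.
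\]
Thus $Y'$ is dispersive.

The sets $q(X_i\times C)$, with $C$ a cylinder, belong to $\cli(Y')$ and cover $Y'$. Suppose they do not separate $q(y,z)$ from an orbit $O$. If $y\in X_i$, then $O$ meets $X_i\times C$ for every cylinder $C$ containing $z$. Since $O\cap(X_i\times Z)$ is finite, $O$ meets $X_i\times\{z\}$. An orbit has at most one point above $z$. So $O=q(y',z)$, where $y'$ lies in every $X_i$ that contains $y$. By symmetry, $y$ and $y'$ lie in the same sets $X_i$, and hence $y=y'$.

Finally, the orbit relation of $G\times\Gamma$ on $Y\times Z$ is the product of the orbit relation on $Y$ with $R$. Its restriction to $\Delta$ is the orbit relation on $Y'$. So $Y'$ is ergodic, hence a $\beta$-model, and $M(Y')$ is a corner of $M(Y)\vt N$. By Remark \ref{basic}(1), this corner is properly infinite, and so it is isomorphic to $M(Y)\vt N$. \hfill$\Box$

\medskip
We can now prove the main theorem.

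\begin{thm}\label{main}
Let $P$ be a generating submonoid of a countable abelian group $G$, let $c:G\to\bbr$ be a non-zero homomorphism that is non-negative on $P$, and let $\beta>0$.
\begin{enumerate}
\item[(1)] Every factor that occurs at $\beta$ is admissible. Type $\mathrm{I}_\infty$ occurs if and only if $\sum_{r\in c(P)}e^{-\beta r}<\infty$. Type $\mathrm{II}_\infty$ occurs if and only if $G/G_0$ is not virtually cyclic.
\item[(2)] If $\beta<\beta_c$, no factor of type III occurs.
\item[(3)] If $\beta>\beta_c$, every admissible factor that is not of type I is generated by a continuum of extremal $\beta$-KMS states on $C_c^{*}(P)$.
\item[(4)] For every $\beta$, including $\beta_c$, if a type III factor $M$ occurs and $N$ is admissible, then $M\vt N$ is generated by a continuum of extremal $\beta$-KMS states.
\end{enumerate}
\end{thm}
\textit{Proof.} We use Prop.~\ref{dictionary} throughout. Part (1) is Remark \ref{basic}(1) together with Prop.~\ref{semifinite}, and (2) follows from Prop.~\ref{lower}.

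For (3), take the model $Y$ of Prop.~\ref{upper}. An injective, properly infinite factor $N$ with separable predual that is not of type I absorbs $B(\ell^2)$ and the hyperfinite $\mathrm{II}_1$ factor (\cite{Connes}, \cite{Krieger}, \cite{Haagerup}). So $M(Y)\vt N\cong N$. Now apply Prop.~\ref{tensor} and Prop.~\ref{generator}.

For (4), apply these two propositions to $(\Yu,m_\omega)$, where $\omega$ generates $M$. This model is dispersive by Prop.~\ref{lower}. \hfill$\Box$

\section{Finitely generated semigroups and cones}

In this section, we compute $\beta_c$ for the usual classes of semigroups.

\begin{ppsn}\label{compute}
\begin{enumerate}
\item[(1)] If $c$ is decomposable, then $\beta_c=0$.
\item[(2)] If every $P_r$ is finite and $G$ is not virtually cyclic, then $\beta_c=0$.
\item[(3)] If every subset of $G$ on which $c$ is bounded is contained in some $P_r-P_r$, then $\beta_c=\infty$.
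\end{enumerate}
\end{ppsn}
\textit{Proof.} (1) Let $c=c_1+c_2$ be a decomposition. Let $G$ act on $\bbr^2$, with Lebesgue measure, by translation through $(c_1,c_2)$. The image of $G$ contains a lattice. So it contains a sequence that tends to infinity within bounded distance of the line $x+y=0$, and the action is dispersive. For $E=[0,1]^2$, we have $E+P_r\subset[0,r+1]^2$.

(2) We use a restricted product of probability spaces, as in \cite{Dan}. Let $\kappa$ be the product of standard Gaussian measures on $V:=\bbr^G$. The shift action of $G$ is mixing. For a finite non-empty $F\subset G$, the set $B:=\{v:\sum_{g\in F}v_g>0\}$ has measure $\frac12$, and $\kappa(B\triangle(B+s))\to0$ as $F$ runs along a F{\o}lner sequence. Take finite sets $F_n\supset P_{n^2}$, $n\geq1$, increasing to $G$. We can then find sets $B_n$ with
\[
2\kappa(B_n)=1,\qquad 2\kappa(B_n+F_n)\leq1+2^{-n}.
\]
Let $\nu$ be the increasing limit, as $k\to\infty$, of the measures $\bigotimes_{n\leq k}2\kappa\otimes\bigotimes_{n>k}2\kappa|_{B_n}$ on $\prod_{n\geq1}V$. It is invariant under the diagonal action. Indeed, $\sum_n\kappa(B_n\triangle(B_n+s))<\infty$. So $\nu$ and its translate by $s$ are both carried by the union of the sets $V^k\times\prod_{n>k}(B_n\cap(B_n+s))$, and they agree on each of these.

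Put $E:=\prod_nB_n$ and $W:=E+G$. Then $\nu(E)=1$ and $\nu(E+P_r)\leq2^{\sqrt r}\prod_n(1+2^{-n})$. For every $k$, mixing gives
\[
\limsup_{s\to\infty}\nu(E\cap(E+s))\leq\lim_{s\to\infty}\prod_{n\leq k}2\kappa(B_n\cap(B_n+s))=2^{-k}.
\]
If $c(a)>0$, the transversal $\{s:0\leq c(s)<c(a)\}$ of $G/\bbz a$ is infinite. Any sequence of distinct elements in it is dispersing for $W$.

(3) Let $(s_n)$ be dispersing for a $0$-space $(W,\nu)$, and let $\nu(E)>0$. For some $r$, we can write $s_n=a_n-b_n$ with $a_n,b_n\in P_r$. Then $(E+P_r)\cap(E+P_r+s_n)\supset E+a_n$ has measure at least $\nu(E)$. This forces $\nu(E+P_r)=\infty$. \hfill$\Box$

\begin{thm}\label{fg}
Suppose that $P$ is finitely generated, or that $P=C\cap\bbz^k$ for a closed convex cone $C\subset\bbr^k$ with non-empty interior. Then $\beta_c=0$ if $c$ is decomposable, and $\beta_c=\infty$ otherwise.

For finitely generated $P$ and any $\beta>0$, the factors that occur are exactly the admissible ones if $c$ is decomposable, and only $B(\ell^2)$ otherwise.
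\end{thm}
\textit{Proof.} If $P$ is finitely generated, then $\sum_{r\in c(P)}e^{-\beta r}<\infty$ for all $\beta>0$. So the statements about decomposable $c$ follow from Prop.~\ref{compute}(1) and Theorem \ref{main}. Assume that $c$ is indecomposable.

Let $P$ be finitely generated, and let $f:G\to\bbr$ be a homomorphism vanishing on $G_0$. For small $\epsilon>0$, both $c+\epsilon f$ and $c-\epsilon f$ are non-negative on the generators of $P$. Hence $f$ is a multiple of $c$. So $G/G_0$ is finitely generated of rank one, and only type I occurs by Prop.~\ref{semifinite}. Admissible type III factors exist for every $\beta$, so Theorem \ref{main}(3) gives $\beta_c=\infty$.

Let $P=C\cap\bbz^k$, and extend $c$ linearly. It is non-negative on $C$, since rational points are dense in $C$. The function $\tau(x):=\inf\{c(y):y\in C\cap(C+x)\}$ is finite and sublinear. A linear functional $f\leq\tau$ satisfies $0\leq f\leq c$ on $C$, and so $f=tc$ with $0\leq t\leq1$. By the Hahn--Banach theorem, $\tau\leq|c|$. Fix a translate $D\subset C$ of the closed unit cube. Given $s\in\bbz^k$, choose $y\in C\cap(C+s)$ with $c(y)\leq|c(s)|+1$, and a lattice point $a\in y+D$. Then $a$ and $a-s$ lie in $P_r$ for $r=2|c(s)|+1+\max_Dc$. Apply Prop.~\ref{compute}(3). \hfill$\Box$

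\begin{rmrk}\rm
For $P=\bbn^k$, the homomorphism $c$ is decomposable exactly when it is positive on at least two of the standard generators. For general $P$, decomposability is not necessary for type III. If $P\subset\bbz[\frac12]$ is generated by the numbers $(3/2)^n$, $n\geq0$, and $c$ is the inclusion, then $c$ is indecomposable, but $\beta_c=0$ by Prop.~\ref{compute}(2).
\end{rmrk}

\section{An example with a phase transition}

We now construct a semigroup with $\beta_c=1$. An infinite subset of an abelian group can behave like a generating set of a group with property (T); see \cite{BG} for such Kazhdan sets. We build such a set from finite expanders whose expansion on small sets is bounded above as well as below.

\medskip
\textbf{Finite pieces:} For $0<\gamma<\frac12$, let $\clc_\gamma$ be the class of pairs $(F,S)$ such that $F$ is a finite vector space over $\mathbb F_2$, the set $S\subset F$ contains $0$ and spans $F$, and $|E+S|\geq(1+\gamma)|E|$ whenever $E\subset F$ and $|E|\leq\gamma|F|$. For $0<\eta<1$, put
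\[
K_\gamma(\eta):=\inf\Big\{\frac{|E+S|}{|E|}:(F,S)\in\clc_\gamma,\ E\subset F,\ 0<|E|\leq\eta|F|\Big\},
\]
and let $b(\gamma):=\sup_\eta\log K_\gamma(\eta)$. Note that $b(\gamma)\geq\log(1+\gamma)>0$.

\begin{lmma}\label{codes}
For every $\epsilon>0$, there is $\gamma$ with $b(\gamma)\leq\epsilon$.
\end{lmma}
\textit{Proof.} Let $\mathsf h$ be the binary entropy function, in base $2$. Define $p<\frac12$ by $(1-p)/p=e^\epsilon$. Choose $\rho$ and $\gamma<\frac12$ with $\mathsf h(p)<\rho<1-\mathsf h(\gamma)$. For large $N$, let $F:=\mathbb F_2^{\lceil\rho N\rceil}$.

We use the Gilbert--Varshamov argument. Pick $x_1,\dots,x_N\in F$ independently and uniformly. A given non-trivial character equals $-1$ on at most $\gamma N$ of them with probability at most $2^{(\mathsf h(\gamma)-1)N}$. So we can fix the $x_i$ in such a way that every non-trivial character has average at most $1-2\gamma$ on them. Then $S:=\{0,x_1,\dots,x_N\}$ spans $F$. If $|E|\leq\gamma|F|$, Parseval's identity gives
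\[
\frac1N\sum_i|E\cap(E+x_i)|\leq\frac{|E|^2}{|F|}+(1-2\gamma)|E|\leq(1-\gamma)|E|.
\]
Hence $(F,S)\in\clc_\gamma$.

Let $\nu$ be the law of $\sum_i\xi_ix_i$, where the $\xi_i\in\{0,1\}$ are independent and equal $1$ with probability $p$. Then $\nu(y+x)\geq e^{-\epsilon}\nu(y)$ for $x\in S$. By the law of large numbers, a set of at most $2^{(\mathsf h(p)+o(1))N}=o(|F|)$ points has $\nu$-measure $1-o(1)$. Fix $\eta$, and put $t_0:=1/(\eta|F|)$ and $E_t:=\{y:\nu(y)>t\}$. For $t\geq t_0$, we have $|E_t|\leq\eta|F|$. Moreover,
\begin{align*}
\int_{t_0}^\infty|E_t|\,dt&=\sum_y(\nu(y)-t_0)^{+}=1-o(1),\\
\int_{t_0}^\infty|E_t+S|\,dt&\leq\int_0^\infty|E_{te^{-\epsilon}}|\,dt=e^\epsilon .
\end{align*}
Letting $N\to\infty$, we get $K_\gamma(\eta)\leq e^\epsilon$. \hfill$\Box$

\medskip
We need Petridis' form of Pl\"unnecke's inequality (Theorem 3.1 of \cite{Petridis}). If $E$ and $S$ are finite non-empty subsets of an abelian group and $|E+S|\leq\alpha|E|$, then there is a non-empty $E'\subset E$ such that $|E'+jS|\leq\alpha^j|E'|$ for all $j\geq0$. Here $jS$ is the $j$-fold sumset.

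\begin{lmma}\label{density}
Let $w>b(\gamma)$ and $0<\delta<1$. There are $(F,S)\in\clc_\gamma$, a probability measure $\nu$ on $F$ and a set $T\subset F$ such that $|T|\leq\delta|F|$, $\nu(T)\geq1-\delta$, and $\nu(y+x)\geq e^{-w}\nu(y)$ for all $y\in F$ and $x\in S$.
\end{lmma}
\textit{Proof.} Choose $\alpha$ with $e^{b(\gamma)}<\alpha<e^w$, and $k$ with $\sum_{j>k}(\alpha e^{-w})^j\leq\delta$. Put $\eta:=\delta\alpha^{-k}$. Since $K_\gamma(\eta)<\alpha$, Petridis' theorem gives $(F,S)\in\clc_\gamma$ and a non-empty $E\subset F$ with $|E|\leq\eta|F|$ and $|E+jS|\leq\alpha^j|E|$ for all $j$. The function $f:=\sum_{j\geq0}e^{-wj}1_{E+jS}$ satisfies $f(y+x)\geq e^{-w}f(y)$ for $x\in S$. Its total mass is at least $|E|$, and its mass outside $T:=E+kS$ is at most $\delta|E|$. Let $\nu$ be its normalisation. \hfill$\Box$

\medskip
\textbf{The semigroup:} By Lemma \ref{codes}, there is a sequence $(\gamma_n)_{n\geq1}$, in which every term is repeated infinitely often, such that all $b(\gamma_n)$ are finite and $\inf_nb(\gamma_n)=0$. Choose rational numbers $r_n$ with $b(\gamma_n)<r_n<b(\gamma_n)+\frac1n$.

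We construct finite vector spaces $0=H_0\subset H_1\subset\cdots$ over $\mathbb F_2$. Given $H_{n-1}$, apply Lemma \ref{density} with $\gamma=\gamma_n$, $w=r_n$ and $\delta=2^{-n}/(3|H_{n-1}|)$. Denote the output by $(H_n,S_n)$, $\nu_n$ and $T$. As $T\neq\emptyset$, we have $|H_n|\geq1/\delta>2|H_{n-1}|$. Let $V$ be a uniformly random subspace of $H_n$ with $2|H_{n-1}|$ elements. A given non-zero vector lies in $V$ with probability at most $|V|/|H_n|$. So, for $y\in T$, the coset $y+V$ contains another point of $T$ with probability at most $2\delta|H_{n-1}|$. Hence, for some choice $V=V_n$, the set $T_n:=\{y\in T:(y+V_n)\cap T=\{y\}\}$ satisfies
\begin{equation}\label{Tn}
\nu_n(T_n)\geq1-2^{-n},\qquad (T_n+T_n)\cap V_n=\{0\}.
\end{equation}
Identify $H_{n-1}$ with a hyperplane of $V_n$, and pick $x_n\in V_n\setminus H_{n-1}$.

Put $H:=\bigcup_nH_n$, $G:=H\times\bbq$ and $c(x,r):=r$. We regard $H$ as a subgroup of $G$. Let $P$ be the semigroup generated by
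\[
\{0\}\times\big(\bbq\cap[0,\infty)\big)\quad\text{and}\quad S_n\times\{r_n\},\ \ n\geq1 .
\]
Then $P-P=G$, and $c\geq0$ on $P$.

\begin{ppsn}\label{exists}
For this pair $(P,c)$, there is a dispersive $1$-model.
\end{ppsn}
\textit{Proof.} View each $\nu_n$ as a measure on $H$, and let $\mu_k:=\nu_1*\cdots*\nu_k$. For $n\leq k$, $x\in S_n$ and $y\in H$, we have $\mu_k(y+x)\geq e^{-r_n}\mu_k(y)$. Equip $H\times\bbr$ with the translation action of $G$ and the product of the counting measure with $e^{-t}dt$. The set
\[
X_k:=\{(y,t):e^{-t}\leq\mu_k(y)\}
\]
has measure $1$. Each of the listed generators of $P$ maps $X_k$ into itself once $k$ is large.

Push the measure on $X_k+G$ forward by $Q_{X_k}$, defined by the formula in Remark \ref{basic}(3). This gives a measure $m_k$ on the locally compact space of non-empty subsets of $G$. It satisfies $m_k(B+s)=e^{-c(s)}m_k(B)$, and it gives mass $e^{-c(s)}$ to the compact open set $\{A:s\in A\}$. These sets cover the space, so a subsequence converges vaguely to a measure $m$ with the same two properties. If $a$ is one of the generators of $P$ and $s\in G$, the compact open set $\{A:s+a\in A,\ s\notin A\}$ is $m_k$-null for large $k$, and hence $m$-null. So $m$ is a conformal measure on $\Yu$.

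For $k\geq n$, put $U:=H_{n-1}+T_n+\cdots+T_k$. Then $\mu_k(U)\geq1-2^{1-n}$. Also, $U\cap(U+x_n)=\emptyset$. Indeed, suppose that
\[
x_n+\sum_{j=n}^k(t_j+t_j')\in H_{n-1}\qquad\text{with }t_j,t_j'\in T_j .
\]
By Eq.~\eqref{Tn}, we get $t_j=t_j'$ successively for $j=k,k-1,\dots,n$. Then $x_n\in H_{n-1}$, which is false. So, for $g=(x,r)$ with $x\in H_{n-1}$, the measure of $X_k\cap(X_k+g+x_n)$ is
\[
\sum_{y\in H}\min\big\{\mu_k(y),e^{-r}\mu_k(y+x+x_n)\big\}\leq(1+e^{-r})2^{1-n}.
\]
Letting $k\to\infty$, we obtain the same bound for $m(\Xu\cap(\Xu+g+x_n))$. Thus $(x_n)$ is dispersing for $(\Yu,m)$, and Lemma \ref{component} applies. \hfill$\Box$

\begin{ppsn}\label{rigid}
Let $\beta>0$, and let $m$ be an ergodic conformal measure such that $(\Yu,m)$ is dispersive. Then $\beta\geq1$. If $\beta=1$, then $M(\Yu,m)$ is of type $\mathrm{III}_1$.
\end{ppsn}
\textit{Proof.} The group $H$ preserves $m$. Let $((y_n,q_n))_n$ be a dispersing sequence, and take a rational $q\geq\sup_nq_n$. Then $\Xu+y_n\subset\Xu-(0,q)+(y_n,q_n)$, so $(y_n)$ is dispersing as well. The corresponding unitaries on $L^2(m)$ tend weakly to zero. In particular, $H$ has no non-zero invariant vector.

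Fix a term $\gamma$ of the sequence $(\gamma_n)$, and put $b:=b(\gamma)$. In what follows, $n$ tends to infinity through the indices with $\gamma_n=\gamma$, so that $r_n\to b$. We claim that
\begin{equation}\label{expand}
\liminf_nm(E+S_n)\geq e^bm(E)\qquad\text{whenever }m(E)<\infty .
\end{equation}
The function $f_n:=|H_n|^{-1}\sum_{y\in H_n}1_{E+y}$ is the projection of $1_E$ onto the $H_n$-invariant vectors. Hence $f_n\to0$ in $L^2(m)$. Fix $\eta\in(0,1)$, and put $E_n:=E\cap\{f_n\leq\eta\}$. Then $m(E_n)\to m(E)$. For $A\in\Yu$, the set $D_A:=\{y\in H_n:A+y\in E_n\}$ has at most $\eta|H_n|$ elements. Therefore
\[
|\{y\in H_n:A+y\in E_n+S_n\}|=|D_A+S_n|\geq K_\gamma(\eta)|D_A| .
\]
Integrating over $A$ gives $m(E_n+S_n)\geq K_\gamma(\eta)m(E_n)$. Let $n\to\infty$ and take the supremum over $\eta$ to get Eq.~\eqref{expand}.

Since $\Xu+S_n+(0,r_n)\subset\Xu$, we have $m(\Xu+S_n)\leq e^{\beta r_n}$. By Eq.~\eqref{expand}, $e^b\leq e^{\beta b}$. As $b>0$, this shows that $\beta\geq1$.

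Let $\beta=1$. We have to show that the Maharam extension, which is the action \eqref{skew} on $\Yu\times\bbr$, is ergodic. Let $B$ be an invariant Borel set. Its sections satisfy $B_t+s=B_{t+c(s)}$. Let $X$ be a finite intersection of translates of $\Xu$, and put $g(t):=m(X\cap B_t)$. We have
\[
(X\cap B_t)+S_n+(0,r_n)\subset X\cap B_{t+r_n}.
\]
So Eq.~\eqref{expand} gives $\liminf_ng(t+r_n)\geq g(t)$ for every $t$. Since $g(\cdot+r_n)\to g(\cdot+b)$ locally in $L^1$, we get $g(t+b)\geq g(t)$ almost everywhere. The same argument for the complement of $B$ gives the reverse inequality. Thus $g$ has period $b(\gamma)$.

These periods are arbitrarily small as $\gamma$ varies, so $g$ is essentially constant. The sets $X$ form a countable family that is closed under intersections, covers $\Yu$ and generates its Borel sets. So the class of $B_t$ modulo null sets is the same for almost all $t$. This class is $G$-invariant, and hence null or conull. \hfill$\Box$

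\begin{thm}\label{transition}
For the pair $(P,c)$ constructed above, $\beta_c=1$. Among the injective factors with separable predual, those that occur at $\beta$ are exactly
\begin{enumerate}
\item[(1)] the factor of type $\mathrm{II}_\infty$, if $0<\beta<1$,
\item[(2)] the factors of type $\mathrm{II}_\infty$ and $\mathrm{III}_1$, if $\beta=1$, and
\item[(3)] all the factors of type $\mathrm{II}_\infty$ or III, if $\beta>1$.
\end{enumerate}
\end{thm}
\textit{Proof.} Since $c(P)=\bbq\cap[0,\infty)$, Theorem \ref{main}(1) shows that type I never occurs and that type $\mathrm{II}_\infty$ always does. By Prop.~\ref{exists} and Prop.~\ref{lower}, $\beta_c\leq1$. This gives (3).

By Prop.~\ref{lower} and Prop.~\ref{rigid}, no type III factor occurs for $\beta<1$. This gives (1), and also $\beta_c\geq1$. The same propositions show that a type III factor occurring at $\beta=1$ is of type $\mathrm{III}_1$. To see that it does occur, apply Prop.~\ref{tensor} to the model $Y$ of Prop.~\ref{exists} and the injective $\mathrm{III}_1$ factor $N$. We have $M(Y)\vt N\cong N$, and Prop.~\ref{generator} completes the proof. \hfill$\Box$

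\medskip
The group in this example is not finitely generated, and Theorem \ref{main}(4) is all that we know about type III factors at the critical value in general. Two problems remain.

\medskip
\textbf{Question:}
\begin{enumerate}
\item[(1)] Is $0<\beta_c<\infty$ possible for a subsemigroup of $\bbz^2$?
\item[(2)] Which classes of type III factors can occur at $\beta=\beta_c$?
\end{enumerate}

\end{document}
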